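\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Var}{Var}

\title{Merging for inhomogeneous birth and death chains:\\ sharp bounds with and without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider time inhomogeneous birth and death chains on $\{0,\dots,N\}$ whose kernels have nearly uniform reversible measures. Let $c\le\infty$ be the stability constant, $a$ the fluctuation of the reversible measures and $b$ the fluctuation of the conductances. We show that the worst-case merging time, in total variation and in relative-sup distance, is of order $N^2\min\{c,e^{\Theta(abN)}\}\log(1/\eps)$. This gives the optimal dependence on $c$ in a theorem of Saloff-Coste and Z\'u\~niga and identifies the range of $(a,b)$ in which their stability hypothesis can be dropped.
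\end{abstract}

\section{Introduction}

\subsection{Background}
Let $\mathcal Q_N$ be the set of birth and death kernels $Q$ on $V_N=\{0,\dots,N\}$ such that $Q(x,y)\in[1/4,3/4]$ when $|x-y|\le1$ and whose reversible probability $\pi$ satisfies $1/4\le (N+1)\pi\le4$. Each of these kernels mixes in about $N^2$ steps. Saloff-Coste and Z\'u\~niga asked whether a chain that uses a different element of $\mathcal Q_N$ at each step also forgets its starting point in about $N^2$ steps \cite[Problem 1.8]{SZ2}. They proved that it does if the sequence of kernels is $c$-stable with respect to the uniform measure. Their bound \cite[Theorem 1.14]{SZ2}, which removes a factor $\log N$ from \cite{SZ1}, is
\begin{equation}\label{SZ}
T_\infty(\eps)\le A(c)N^2(1+\log_+1/\eps).
\end{equation}
The proof uses Nash inequalities and gives $A(c)$ of order $c^2\log(2c)$. Huang \cite[Proposition 1.1]{H} later answered the general question in the negative: the merging time can be exponential in $N$.

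Two questions remain. How does the merging time grow with $c$? And when does the bound $N^2$ hold for a reason that can be read off the kernels? The second question matters because $c$-stability is a hypothesis on the unknown law of the chain. Hypotheses on the kernels that have been used before include a common invariant measure \cite{SaZa,SS} and invariant measures that increase in time or whose variation in time is controlled \cite{DHZ,Mou}. We answer the first question and give a sharp criterion for the second. The criterion puts no restriction on the order in which the kernels are used, and it covers sequences for which stability fails.

\subsection{Basic notation}
For Markov kernels $(K_i)_1^\infty$ on a finite set $V$ with at least two points, write $K_{s,t}=K_{s+1}\cdots K_t$ and $K_{s,s}=I$. Let $(X_i)$ be the chain whose step from time $i-1$ to time $i$ is governed by $K_i$. Given a positive probability $\mu_0$, put $\mu_i=\mu_0K_{0,i}$.

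Throughout, $N\ge2$, $0<\eps\le1/2$, and $u$ is the uniform probability on $V_N$. A birth and death kernel $Q$ on $V_N$ is \emph{elliptic} if $Q(x,y)\ge1/4$ whenever $|x-y|\le1$. A \emph{universal} constant depends on none of the parameters.

\subsection{Merging time}
Following \cite{SZ2}, set
\begin{align*}
T_\TV(\eps)&=\inf\Big\{n:\max_{x,y}\|K_{0,n}(x,\cdot)-K_{0,n}(y,\cdot)\|_\TV<\eps\Big\},\\
T_\infty(\eps)&=\inf\Big\{n:\max_{x,y,z}\Big|\frac{K_{0,n}(x,z)}{K_{0,n}(y,z)}-1\Big|<\eps\Big\},
\end{align*}
where $0/0=1$ and $t/0=\infty$ for $t>0$. Summing over $z$ shows that $T_\TV(\eps)\le T_\infty(\eps)$.

\subsection{Stability and fluctuations}
A sequence of kernels on $V_N$ is \emph{$c$-stable with respect to $u$} if $u/c\le uK_{0,n}\le cu$ for all $n$. We allow $c=\infty$, which imposes no condition.

\begin{defin}\label{def-fl}
A sequence $(K_i)_1^\infty$ in $\mathcal Q_N$ has \emph{fluctuations at most $(a,b)$} if each $K_i$ has a reversible measure $m_i:V_N\to[1/4,4]$ such that the $m_i$ and the conductances
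\[
w_i(x)=m_i(x)K_i(x,x-1)=m_i(x-1)K_i(x-1,x),\qquad 1\le x\le N,
\]
satisfy, for all $i,j$,
\[
\frac1{N+1}\sum_x|m_i(x)-m_j(x)|^2\le a^2,\qquad \max_x|w_i(x)-w_j(x)|\le b.
\]
Let $\mathcal S_N(c,a,b)$ be the set of such sequences that are $c$-stable with respect to $u$.
\end{defin}

The choice $m_i=(N+1)\pi_i$ shows that every sequence in $\mathcal Q_N$ has fluctuations at most $(4,4)$. Thus \eqref{SZ} concerns $\mathcal S_N(c,4,4)$, and Problem 1.8 of \cite{SZ2} concerns $\mathcal S_N(\infty,4,4)$.

\begin{theo}\label{main}
There are universal constants $A,\delta,N_0>0$ with the following properties. Let $c\in[1,\infty]$ and $a,b\in[0,4]$.
\begin{enumerate}
\item Every sequence in $\mathcal S_N(c,a,b)$ satisfies
\[
T_\infty(\eps)\le AN^2\min\{c,e^{AabN}\}\log(1/\eps).
\]
\item If $N\ge N_0$, then $\mathcal S_N(c,a,b)$ contains a sequence of period two such that, for all $\eps$,
\[
T_\TV(\eps)\ge\delta N^2\min\{c,e^{\delta abN}\}\log(1/\eps).
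\]
\end{enumerate}
In particular, the classes $\mathcal S_N(c_N,a_N,b_N)$ have merging time $O(N^2\log(1/\eps))$, in either distance, if and only if $\min\{c_N,a_Nb_NN\}$ is bounded.
\end{theo}

\begin{rem}
With $a=b=4$, the best constant in \eqref{SZ} is of order $c$, all the way up to values of $c$ exponential in $N$.

With $c=\infty$, the bound $N^2$ holds without stability exactly when $ab=O(1/N)$. One of the two fluctuations may be of order one. For instance, an elliptic kernel with $Q(x,x+1)=Q(x,x-1)$ for $0<x<N$ belongs to $\mathcal Q_N$, and the reversible measure $m(x)=1/Q(x,x\pm1)$ gives $w\equiv1$. So all sequences of such kernels merge in $O(N^2)$ steps. Section \ref{sec-unstable} shows that their stability constant can be a power of $N$.

The product $ab$ can be viewed as a quantitative counterpart of the no-pumping theorem of Rahav, Horowitz and Jarzynski \cite{RHJ}. That theorem says that a periodically driven reversible chain carries no net current unless both its vertex weights and its conductances vary.
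\end{rem}

The bound $cN^2$ requires much less than $c$-stability. Only a lower bound on $\mu_i$ is needed, and only on average over space and time.

\begin{theo}\label{average}
There is a universal constant $A$ such that the following holds. Let $(K_i)_1^\infty$ be elliptic birth and death kernels on $V_N$, with arbitrary reversible measures. Let $\mu_0$ be a positive probability and put
\[
c_i=\frac1{N+1}\sum_x\frac{u(x)}{\mu_i(x)}.
\]
If $\sum_{i=0}^{n-1}1/c_i\ge AN^2\log(1/\eps)$, then $T_\infty(\eps)\le n$.
\end{theo}

\begin{rem}
The first moment of $u/\mu_i$ cannot be replaced by a lower moment, and an upper bound on $\mu_i/u$ is not sufficient; see Remark \ref{rem-sharp}. Two things are not achieved here. The constants in the two exponents of Theorem \ref{main} do not match. Also, the necessary and sufficient condition in that theorem is a statement about classes of sequences; an individual sequence may merge faster than the worst member of its class.
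\end{rem}

\section{Moving targets and resistance}

We bound $T_\infty$ by the time the chain needs to catch a deterministic moving target. This requires no information on a reference measure. Moving targets have been used for homogeneous chains in \cite{Oli,SW}. The idea of following a curve along which a positive solution stays large comes from proofs of the Harnack inequality in the plane, such as \cite{Ser}.

\subsection{Moving targets}
Let $(K_i)_1^\infty$ be arbitrary Markov kernels on $V$. A \emph{target} on $[s,t]$ is a sequence $\gamma_s,\dots,\gamma_t$ with $K_i(\gamma_{i-1},\gamma_i)>0$ for $s<i\le t$. Put
\[
\rho(s,t)=\max_{x,\gamma}\ \PP(X_i\ne\gamma_i\text{ for all }s\le i\le t\mid X_s=x).
\]
By the Markov property, $\rho(r,t)\le\rho(r,s)\rho(s,t)$ for $r\le s\le t$.

\begin{lem}\label{target}
For all $x,y,z$ and $n$, we have $K_{0,n}(x,z)\ge(1-\rho(0,n))K_{0,n}(y,z)$. In particular, $\rho(0,n)\le\eps/2$ implies $T_\infty(\eps)\le n$.
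\end{lem}

\begin{proof}
Let $f_i=K_{i,n}(\cdot,z)$, so that $f_{i-1}=K_if_i$. Starting from $\gamma_0=y$, we can choose a target along which $f_i(\gamma_i)$ is nondecreasing. The process $f_i(X_i)$ is a nonnegative martingale. Start it from $x$ and stop it when $X_i=\gamma_i$, or at time $n$. This gives $f_0(x)\ge(1-\rho(0,n))f_0(y)$. The second assertion follows by exchanging $x$ and $y$, since $(1-\eps/2)^{-1}<1+\eps$.
\end{proof}

\subsection{Dirichlet forms}
The Dirichlet form of $K_i^*K_i$ on $\ell^2(\mu_i)$, used in \cite{SZ2}, is
\[
\mathcal E_i(f)=\mu_i(f^2)-\mu_{i-1}((K_if)^2)=\sum_x\mu_{i-1}(x)\Var_{K_i(x,\cdot)}(f).
\]
Let $R_i$ be its largest effective resistance, that is, the least constant such that
\[
(\max f-\min f)^2\le R_i\,\mathcal E_i(f)\qquad\text{for all }f.
\]
Note that $1\le R_i\le\infty$.

\begin{theo}\label{resistance}
For any Markov kernels on $V$ and any positive $\mu_0$,
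\[
K_{0,n}(x,z)\ge(1-2^{-k})K_{0,n}(y,z)\quad\text{for all }x,y,z,\qquad k=\Big\lfloor\frac15\sum_{i=1}^n\frac1{R_i}\Big\rfloor.
\]
In particular, $T_\infty(\eps)\le n$ if $2^{-k}\le\eps/2$.
\end{theo}

\begin{proof}
Fix a target $\gamma$ on $[s,t]$, and let $f_i(x)$ be the probability, given $X_i=x$, of avoiding it during $[i,t]$. Then $0\le f_{i-1}\le K_if_i$, so $\max f_i$ is nondecreasing in $i$. Also $f_i(\gamma_i)=0$. Hence, for $s<i\le t$,
\[
\mu_i(f_i^2)-\mu_{i-1}(f_{i-1}^2)\ge\mathcal E_i(f_i)\ge(\max f_s)^2/R_i.
\]
The left sides add up to at most $1$. Therefore $\rho(s,t)\le1/2$ whenever $\sum_{s<i\le t}1/R_i\ge4$. Since $1/R_i\le1$, the interval $[0,n]$ contains $k$ consecutive blocks with this property. So $\rho(0,n)\le2^{-k}$, and Lemma \ref{target} applies.
\end{proof}

\subsection{Resistance under stability}

\begin{proof}[Proof of Theorem \ref{average}]
Ellipticity gives $\Var_{K_i(x,\cdot)}(f)\ge\frac1{16}|f(x+1)-f(x)|^2$ for $x<N$. By the Cauchy--Schwarz inequality,
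\[
R_i\le16\sum_x1/\mu_{i-1}(x)=16(N+1)^2c_{i-1}.
\]
Now apply Theorem \ref{resistance}.
\end{proof}

If the sequence is $c$-stable with respect to $u$, take $\mu_0=u$. Then $c_i\le c$ for all $i$, and we obtain the first of the two upper bounds in Theorem \ref{main}.

\subsection{Crossing the interval}
On an interval, a moving target cannot get out of the way. Put
\[
p(s,t)=\min_{x\in V_N,\ y\in\{0,N\}}\PP(X_i=y\text{ for some }s\le i\le t\mid X_s=x).
\]

\begin{lem}\label{cross}
For elliptic birth and death kernels, $\rho(s,t)\le1-p(s,t)/4$.
\end{lem}

\begin{proof}
Fix a target $\gamma$. By symmetry we may assume that $X_s<\gamma_s$. If $X$ visits $N$ during $[s,t]$, there is a first $j\in(s,t]$ with $X_j\ge\gamma_j$, and then
\[
\gamma_j-1\le X_{j-1}\le\gamma_{j-1}-1\le\gamma_j.
\]
So, with probability at least $p(s,t)$, there is an $i\in[s,t)$ with $|X_i-\gamma_{i+1}|\le1$. The first such $i$ is a stopping time, because $\gamma$ is deterministic. The next step lands on $\gamma_{i+1}$ with probability at least $1/4$.
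\end{proof}

\section{Logarithmic inequalities and merging without stability}

This section proves the second upper bound in Theorem \ref{main} by estimating $p(s,t)$ from below. We follow the sum of the logarithms of a positive solution, as Nash did in \cite{Nash}. We do so twice, once for the chain and once for its dual in the sense of Siegmund \cite{Sie}. Duality exchanges the roles of the vertex weights and the conductances, and combining the two estimates produces the product $ab$.

\subsection{A periodic chain}
Fix a sequence with fluctuations at most $(a,b)$, where $a,b\le4$, and put $L=N+1$. Double the values $m_i(0)$ and $m_i(N)$, set $w_i(0)=1/8$, and extend $m_i$ and $w_i$ to $L$-periodic functions on $\Z$. In this section $m_i,w_i$ denote these modified functions, and $\sum_x$ is a sum over one period. We have
\[
\tfrac14\le m_i\le8,\qquad\tfrac1{16}\le w_i\le3,\qquad\sum_x|m_i-m_1|^2\le4a^2L,\qquad|w_i-w_1|\le b.
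\]
Define birth and death kernels on $\Z$, reversible with respect to $m_i$, by
\[
P_i(x,x-1)=\frac{w_i(x)}{m_i(x)},\qquad P_i(x,x+1)=\frac{w_i(x+1)}{m_i(x)}.
\]
The rows of $P_i$ and $K_i$ agree for $0<x<N$, and for all $x$,
\begin{equation}\label{ell}
\tfrac1{64}\le P_i(x,x\pm1)\le\tfrac12,\qquad P_i(x,x)\ge\tfrac14.
\end{equation}
Let $(Y_i)$ be the corresponding chain. For $\theta>0$, put
\[
\nu_0(x)=e^{-\theta x},\qquad\nu_i=\nu_{i-1}P_i,\qquad F_i(x)=\sum_{y=x}^\infty\nu_i(y).
\]
Both $\nu_i$ and $F_i$ are multiplied by $e^{-\theta L}$ when $x$ is replaced by $x+L$.

\subsection{Two logarithmic inequalities}
Ratios between neighboring values of $\nu_i$ may be large, so we need a truncated form of Jensen's inequality. Let $M=400$, let $\sigma(t)=\max\{-M,\min\{t,M\}\}$, and write $\bar t=\min\{|t|,1\}$.

\begin{lem}\label{jensen}
There is a universal $\kappa>0$ with the following property. Let $\xi$ be a random variable with largest value $\xi_+\ge0$ and smallest value $\xi_-\le0$, each taken with probability at least $1/64$. Put $D=\xi_+-\xi_-$ and $\Lambda=\log\EE e^\xi$. Then
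\[
\sigma(\Lambda)\ge\EE\sigma(\xi)+\kappa\bar D^2,\qquad\Lambda\ge\sigma(\Lambda)+(\xi_+-2M)_+.
\]
\end{lem}

\begin{proof}
We have $\Lambda\ge\xi_+-\log64\ge-M$. Hence $\Lambda-\sigma(\Lambda)=(\Lambda-M)_+$, which gives the second inequality.

If $|\xi|\le M$, then $\sigma(\xi)=\xi$ and $\sigma(\Lambda)=\Lambda$. Taylor's formula gives $\EE e^{\xi-\EE\xi}\ge1+\frac12e^{-2M}\Var\xi$, and $\Var\xi\ge D^2/128$. The first inequality follows in this case. Otherwise $\sigma(\xi_+)-\sigma(\xi_-)\ge M$, so that
\[
\EE\sigma(\xi)\le\sigma(\xi_+)-M/64\le\sigma(\Lambda)+\log64-M/64\le\sigma(\Lambda)-1.\qedhere
\]
\end{proof}

Let $\omega(t)=t^2/(1+t)$, a convex function on $[0,\infty)$.

\begin{lem}\label{two}
There are universal $\kappa_1,C_1>0$ such that, for each $i\ge1$, some number $E_i\ge0$ satisfies both
\begin{align}
\sum_xm_1\log\frac{\nu_i}{\nu_{i-1}}&\ge\kappa_1E_i-C_1a^2L,\label{first}\\
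\sum_x\frac1{w_1}\log\frac{F_i}{F_{i-1}}&\ge\kappa_1L\,\omega(\theta)-C_1b^2E_i.\label{second}
\end{align}
\end{lem}

\begin{proof}
Write $P,m,w$ for $P_i,m_i,w_i$, write $\nu,F$ for $\nu_{i-1},F_{i-1}$, and write $\nu',F'$ for $\nu_i,F_i$. The letter $C$ denotes universal constants. Put $h=\nu/m$ and
\[
q(x)=\log\frac{h(x-1)}{h(x)},\qquad r(x)=\log\frac{F(x)}{F(x+1)},\qquad E_i=\sum_x\bar q(x)^2.
\]
The functions $q$ and $r$ are periodic, $r>0$, and $\sum_xr(x)=\theta L$.

\emph{Proof of \eqref{first}.} By reversibility, $\nu'/\nu=Ph/h$. Apply Lemma \ref{jensen} to $\xi=\log(h(y)/h(x))$, where $y$ has law $P(x,\cdot)$. Its values are $q(x)$, $0$ and $-q(x+1)$. We get
\[
\log\frac{\nu'(x)}{\nu(x)}\ge S(x)+\kappa\bar q(x)^2,\qquad
S(x)=\frac{w(x)\sigma(q(x))-w(x+1)\sigma(q(x+1))}{m(x)}.
\]
By periodicity $\sum_xmS=0$, and by \eqref{ell}, $\sum_xS^2\le M^2E_i$. Therefore
\[
\sum_xm_1\log\frac{\nu'}\nu\ge\frac\kappa4E_i+\sum_x(m_1-m)S
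\ge\frac\kappa4E_i-2Ma\sqrt{LE_i}\ge\frac\kappa8E_i-Ca^2L.
\]

\emph{Proof of \eqref{second}.} The change in $F(x)$ is the net flow from $x-1$ to $x$:
\begin{equation}\label{flow}
F'(x)-F(x)=\nu(x-1)P(x-1,x)-\nu(x)P(x,x-1)=P(x,x-1)\nu(x)(e^{q(x)}-1).
\end{equation}
Since $\nu(x)=F(x)-F(x+1)$, this means that $F'=\widehat PF$, where $\widehat P$ is the birth and death kernel with
\begin{equation}\label{dual}
\widehat P(x,x-1)=P(x-1,x),\qquad\widehat P(x,x+1)=P(x,x-1).
\end{equation}
Its diagonal entries are nonnegative by \eqref{ell}.

Apply Lemma \ref{jensen} to $\xi=\log(F(y)/F(x))$, where $y$ has law $\widehat P(x,\cdot)$. The extreme values are $r(x-1)$ and $-r(x)$, and each has probability at least $1/64$. Here $D(x)=r(x-1)+r(x)$ and $\Lambda(x)=\log(F'(x)/F(x))$. The quantity
\[
\frac{\EE\sigma(\xi)}{w(x)}=\frac{\sigma(r(x-1))}{m(x-1)}-\frac{\sigma(r(x))}{m(x)}
\]
sums to zero over a period. Hence
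\begin{equation}\label{gain}
\sum_x\frac{\sigma(\Lambda)}w\ge\frac\kappa3\sum_x\bar D^2.
\end{equation}

We claim that
\begin{equation}\label{product}
|\sigma(\Lambda(x))|\le M\bar D(x)\bar q(x).
\end{equation}
If $|q(x)|\ge1$, this holds because $|\Lambda|\le D$. If $|q(x)|<1$, then \eqref{flow} gives $|F'(x)-F(x)|\le\nu(x)|q(x)|$. Moreover $F'(x)\ge F(x-1)/64\ge F(x)/64$, and $\nu(x)/F(x)=1-e^{-r(x)}\le\bar D(x)$. Thus $|\Lambda(x)|\le64\bar D(x)|q(x)|$, which proves the claim.

Since $|1/w_1-1/w|\le256b$, inequalities \eqref{gain} and \eqref{product} give
\[
\sum_x\frac{\sigma(\Lambda)}{w_1}\ge\frac\kappa3\sum_x\bar D^2-256Mb\sum_x\bar D\bar q
\ge\frac\kappa6\sum_x\bar D^2-Cb^2E_i.
\]
Adding the second inequality of Lemma \ref{jensen}, we obtain
\[
\sum_x\frac\Lambda{w_1}\ge\sum_x\Big(\frac\kappa6\bar r^2+\frac13(r-2M)_+\Big)-Cb^2E_i.
\]
Finally, $\omega(r)\le2M\bar r^2+(r-2M)_+$, and $\sum_x\omega(r)\ge L\omega(\theta)$ by convexity. This proves \eqref{second}.
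\end{proof}

\begin{pro}\label{mgf}
Let $Z_n=\frac1L\sum_{x=0}^N\EE(e^{\theta(Y_n-x)}\mid Y_0=x)$. There are universal $\kappa_2,C_2>0$ such that, for all $\theta>0$ and $n\ge0$,
\[
\log(1+Z_n)\ge n\big(\kappa_2\,\omega(\theta)-C_2a^2b^2\big).
\]
\end{pro}

\begin{proof}
Let $B=C_1/\kappa_1$. Add $Bb^2$ times \eqref{first} to \eqref{second}. The terms $E_i$ cancel, and summing over $i\le n$ gives
\begin{equation}\label{sum}
\sum_x\frac1{w_1}\log\frac{F_n}{F_0}+Bb^2\sum_xm_1\log\frac{\nu_n}{\nu_0}
\ge nL\big(\kappa_1\omega(\theta)-BC_1a^2b^2\big).
\end{equation}
The function $(\nu_n/\nu_0)(y)=\sum_{x\in\Z}e^{\theta(y-x)}P_{0,n}(x,y)$ has mean $Z_n$ over a period, because the summand is unchanged when $L$ is added to both $x$ and $y$. The function
\[
\frac{F_n}{F_0}(y)=(1-e^{-\theta})\sum_{k=0}^\infty e^{-\theta k}\frac{\nu_n}{\nu_0}(y+k)
\]
has the same mean. For a positive periodic function $f$ with mean $Z_n$, concavity gives $\sum_x\log_+f\le\sum_x\log(1+f)\le L\log(1+Z_n)$. As $b\le4$, the left side of \eqref{sum} is therefore at most $(16+128B)L\log(1+Z_n)$.
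\end{proof}

\subsection{The crossing estimate}

\begin{theo}\label{crossing}
There is a universal $\Gamma\ge1$ such that every sequence with fluctuations at most $(a,b)$ satisfies
\[
p(s,s+n)\ge\tfrac12e^{-\Gamma(1+abL)}\qquad\text{for all }s\ge0\text{ and }n>4\Gamma L^2.
\]
\end{theo}

\begin{proof}
The hypothesis is invariant under time shifts and under the reflection $x\mapsto N-x$. It is thus enough to bound the probability $p$ that $X$, started from a given point at time $0$, visits $N$ by time $n$.

We first compare $X$ and $Y$. By \eqref{ell}, $P_i(x,x+1)+P_i(x+1,x)\le1$, so $P_i(x,\cdot)$ is stochastically increasing in $x$. Also $P_i(x,\cdot)$ is stochastically dominated by $K_i(x,\cdot)$ for $0\le x<N$. Given $t\le n$, run $X$ up to time $t$ and then start $Y$ from $0$. The two chains can be coupled so that $Y\le X$ as long as $X$ has not visited $N$. Hence
\[
\PP(Y\text{ visits }N\text{ during }[t,n]\mid Y_t=0)\le p\qquad\text{for every }t\le n.
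\]
To get from $x\in V_N$ to $(j+1)L$, the chain $Y$ must travel from $kL$ to $kL+N$ for $k=1,\dots,j$ in turn. By periodicity and the strong Markov property, $\PP(Y_n\ge(j+1)L\mid Y_0=x)\le p^j$.

Suppose that $\theta L\ge1$ and $pe^{\theta L}\le1/2$. Then
\[
Z_n\le e^{\theta L}+\sum_{j=0}^\infty p^je^{(j+2)\theta L}\le3e^{2\theta L},\qquad\text{so}\qquad\log(1+Z_n)\le4\theta L.
\]
Put $v=ab+1/L\le17$ and take $\theta=\Gamma v$. Since $\omega(\Gamma v)\ge\Gamma v^2/18$, we can choose a universal $\Gamma\ge1$ with $\kappa_2\omega(\theta)-C_2a^2b^2\ge v^2$. Proposition \ref{mgf} now gives $nv^2\le4\Gamma vL$, and so $n\le4\Gamma L^2$. For larger $n$ we must therefore have $p>\frac12e^{-\theta L}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The bound involving $c$ follows from Theorem \ref{average}. For the other bound, let $n=\lfloor4\Gamma L^2\rfloor+1$ and $p_0=\frac12e^{-\Gamma(1+abL)}$. By Theorem \ref{crossing} and Lemma \ref{cross}, $\rho(0,kn)\le e^{-kp_0/4}$ for every $k$. This is at most $\eps/2$ when $k=\lceil8p_0^{-1}\log(1/\eps)\rceil$. Lemma \ref{target} gives
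\[
T_\infty(\eps)\le kn\le AN^2e^{AabN}\log(1/\eps).\qedhere
\]
\end{proof}

\section{Examples}

\subsection{Two alternating kernels with a prescribed profile}
Coefficients that depend on the parity of $x+i$ can create a drift. This mechanism is used in \cite{ABGK,HK,H}. To control the stability constant we need a version in which a periodic solution is known exactly.

\begin{lem}\label{profile}
Let $\alpha,\beta\in[0,1/100]$, and let $g:V_N\to(0,\infty)$ satisfy $|\log g(x)-\log g(x-1)|\le\alpha\beta$. There are kernels $K_i\in\mathcal Q_N$ and measures $\nu_i$, both of period two in $i$, with the following properties. The sequence $(K_i)$ has fluctuations at most $(14\alpha,\beta)$, its off-diagonal entries are at most $1/2$, and $\nu_i=\nu_{i-1}K_i$. Moreover $\nu_i(V_N)=3g(V_N)$ and
\begin{equation}\label{close}
|\nu_i(x)-3g(x)|\le3\alpha g(x),\qquad|\nu_i([x,N])-3g([x,N])|\le3\alpha g(x).
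\end{equation}
If $\alpha=0$, then all $K_i$ equal one symmetric kernel.
\end{lem}

\begin{proof}
Let $e_i(x)=(-1)^{x+i}$. For $1\le x\le N$, put
\[
\zeta(x)=\frac{g(x)-g(x-1)}{\alpha(g(x)+g(x-1))},\qquad J(x)=\alpha(g(x)+g(x-1))(1-\zeta(x)^2),
\]
with $\zeta=0$ if $\alpha=0$. Set $J(0)=J(N+1)=0$. Then $|\zeta|\le\beta/2$, and $J(x),J(x+1)\in[0,3\alpha g(x)]$. Define
\begin{gather*}
\nu_i(x)=3g(x)-\tfrac12e_i(x)\big(J(x)+J(x+1)\big),\qquad h_i=(1+\alpha e_i)g,\\
m_i=\nu_{i-1}/h_i,\qquad w_i=1-e_i\zeta.
\end{gather*}
Telescoping gives $\nu_i([x,N])=3g([x,N])-\frac12e_i(x)J(x)$. This proves \eqref{close} and the formula for $\nu_i(V_N)$.

We have $|m_i-3|\le7\alpha$ and $|w_i-1|\le\beta/2$. Let $K_i$ be the birth and death kernel with reversible measure $m_i$ and conductances $w_i$. Its nearest neighbor entries lie in $[0.32,0.35]$. So $K_i\in\mathcal Q_N$, and the fluctuations are as stated. Under $\nu_{i-1}$, the net flow from $x$ to $x-1$ at step $i$ is
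\[
w_i(x)\big(h_i(x)-h_i(x-1)\big)=(1-e_i\zeta)(x)\cdot\alpha(g(x)+g(x-1))\cdot(e_i+\zeta)(x)=e_i(x)J(x).
\]
The mass at $x$ therefore changes by $-e_i(x)(J(x)+J(x+1))$, which is $\nu_i(x)-\nu_{i-1}(x)$.
\end{proof}

\subsection{A bottleneck at the middle}
Let $N\ge2500$. Take integers $N/3\le x_1<x_2\le2N/3$ with $\ell=x_2-x_1\ge4$, and let $W=\{x_1,\dots,x_2\}$. For $e^{-\alpha\beta N/6}\le\eta\le1$, apply Lemma \ref{profile} to
\[
g(x)=\min\{1,\eta e^{\alpha\beta\operatorname{dist}(x,W)}\}.
\]
This function equals $\eta$ on $W$. It equals $1$ on $[0,N/6]$ and on $[5N/6,N]$, and each of these intervals contains at least $(N+1)/6$ integers. So $Z=3g(V_N)$ lies between $N+1$ and $3(N+1)$. The probabilities $\mu_i=\nu_i/Z$ satisfy
\begin{equation}\label{bounds}
\tfrac12\eta u\le\tfrac12gu\le\mu_i\le4u.
\end{equation}

\begin{pro}\label{lower}
This sequence is $(8/\eta)$-stable with respect to $u$, and
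\[
T_\TV(\eps)\ge\frac{N\ell}{20000\,\eta}\log(1/\eps).
\]
\end{pro}

\begin{proof}
By \eqref{bounds}, $\mu_0/4\le u\le2\mu_0/\eta$. Applying $K_{0,n}$ and using \eqref{bounds} again gives $\eta u/8\le uK_{0,n}\le8u/\eta$.

For the merging time, define on $\{0,\dots,N+1\}$
\[
F_i(x)=\mu_i([x,N]),\qquad H_i(x)=K_{0,i}(N,[x,N])-K_{0,i}(0,[x,N]).
\]
As in \eqref{flow} and \eqref{dual}, we have $F_i=\widehat K_iF_{i-1}$ and $H_i=\widehat K_iH_{i-1}$ at the points $1,\dots,N$. The rows of $\widehat K_i$ are probability vectors, because the off-diagonal entries of $K_i$ are at most $1/2$. We bound $H_i$ from below by a concave function of $F_i$.

Let $G(x)=3g([x,N])/Z$ and $d=3\eta/Z\le3\eta/N$. For $x\in W$ we have $G(x)-G(x+1)=d$ and $G(x)\in[1/6,5/6]$. By \eqref{close}, also $|F_i(x)-G(x)|\le d$ and $F_i(x)\in[1/7,6/7]$. The interval
\[
I=[G(x_2-1),G(x_1+2)]
\]
has length $d(\ell-3)\ge d\ell/4$. Let $\Psi$ be the $C^1$ concave function on $[0,1]$ that vanishes at $0$ and $1$, has maximum $1$, is affine on each side of $I$, and has constant second derivative $-k$ on $I$. Its two outer slopes are at most $6$ in absolute value, so $k\le48/(d\ell)$. By concavity, $\Psi(t)\ge\min\{t,1-t\}$.

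Put $\lambda=5000\eta/(N\ell)\le1/2$. We claim that
\begin{equation}\label{sub}
\widehat K_i(\Psi\circ F_{i-1})(x)\ge(1-\lambda)\Psi(F_i(x)),\qquad1\le x\le N.
\end{equation}
Consider the three numbers $F_{i-1}(y)$ with $|y-x|\le1$, whose mean under $\widehat K_i(x,\cdot)$ is $F_i(x)$. If $x\le x_1$, they are all at least $F_{i-1}(x_1+1)\ge G(x_1+2)$. If $x>x_2$, they are all at most $F_{i-1}(x_2)\le G(x_2-1)$. In both cases $\Psi$ is affine on their range, and \eqref{sub} holds. If $x_1<x\le x_2$, their range has length $\mu_{i-1}(x-1)+\mu_{i-1}(x)\le3d$. By Taylor's formula, the left side of \eqref{sub} is then at least $\Psi(F_i(x))-\frac k2(3d)^2$, and
\[
\frac k2(3d)^2\le\frac{648\,\eta}{N\ell}\le\frac\lambda7\le\lambda\Psi(F_i(x)).
\]
This proves \eqref{sub}.

Both $H_i$ and $\Psi\circ F_i$ vanish at $0$ and $N+1$, and $H_0=1$ elsewhere. By induction, $H_n\ge(1-\lambda)^n\Psi\circ F_n$. The maximum of $\Psi$ is attained in $I$, hence within $2d$ of some $F_n(x)$. So $\max_x\Psi(F_n(x))\ge1-2kd^2\ge1-\lambda$. For $n\ge1$ we conclude that
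\[
\|K_{0,n}(N,\cdot)-K_{0,n}(0,\cdot)\|_\TV\ge(1-\lambda)^{n+1}\ge e^{-4\lambda n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $W$ as large as possible, so that $\ell\ge N/4$. If $c\ge8$, choose
\[
\alpha=a/400,\qquad\beta=b/400,\qquad\eta=\max\{8/c,e^{-\alpha\beta N/6}\}.
\]
If $c<8$, choose $\alpha=\beta=0$ and $\eta=1$; the kernel is then symmetric, so the sequence is $1$-stable. In both cases the sequence belongs to $\mathcal S_N(c,a,b)$, and Proposition \ref{lower} gives the required bound.
\end{proof}

\begin{rem}\label{rem-sharp}
Take $\alpha=\beta=1/100$. With $\eta=e^{-\alpha\beta N/6}$, the merging time is exponential in $N$, although $\mu_i\le4u$ for all $i$. Next, fix $s\in(0,1)$ and, for large $N$, take $\ell=4$ and $\eta=N^{-1/s}$. By \eqref{bounds}, the mean of $(u/\mu_i)^s$ under $u$ is bounded by a constant depending only on $s$. Yet the merging time is at least of order $N^{1+1/s}$. So the exponent $1$ in the definition of $c_i$ in Theorem \ref{average} is optimal.
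\end{rem}

\subsection{Unstable sequences with constant conductances}\label{sec-unstable}
Our last example shows that the case $b=0$ of Theorem \ref{main} cannot be deduced from \eqref{SZ}. It is known that controlling the variance of a martingale can concentrate it on a single site \cite{GPZ,AZ}. We give a short proof of the version needed here.

\begin{pro}
For $N\ge4$, there is a sequence in $\mathcal S_N(\infty,4,0)$ that is not $c$-stable with respect to $u$ for any $c<\lfloor N/2\rfloor^{1/24}$.
\end{pro}

\begin{proof}
Work first on $\Z$, with $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$. Let $f_0=\mathbf 1_{\{0\}}$, $r_t=12(t+1)$ and
\[
f_{t+1}=f_t+\tfrac14\Delta f_t+s_t(\Delta f_t)_+\mathbf 1_{\{x^2\le r_t\}},
\]
where $s_t\in[0,1/8]$ will be chosen. Then $f_{t+1}=Q_tf_t$ for a birth and death kernel with $Q_t(x,x+1)=Q_t(x,x-1)\in[1/4,3/8]$. In particular $f_t\ge0$. Put $U_t=\sum_xf_t(x)$ and $S_t=\sum_xx^2f_t(x)$, and assume inductively that $S_t\le tU_t$.

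The function $\phi(x)=(x^2-x^4/r_t)_+$ satisfies $\phi\le r_t/4$ and $\Delta\phi(x)\ge2-(12x^2+2)/r_t$ on $\Z$. Hence
\[
\frac{r_t}4\sum_{x^2\le r_t}(\Delta f_t)_+\ge\sum_x\phi\,\Delta f_t=\sum_xf_t\,\Delta\phi\ge U_t.
\]
So we can choose $s_t\le1/8$ with $U_{t+1}=U_t+U_t/(2r_t)$. Then $S_{t+1}\le S_t+U_t/2+U_t/2\le(t+1)U_{t+1}$, and the induction continues. It follows that
\[
U_n=\prod_{t=1}^n\Big(1+\frac1{24t}\Big)\ge(n+1)^{1/24}.
\]

Now move the origin to $z=\lfloor N/2\rfloor$ and take $n=z-1$. For $i\le n$, let $K_i$ agree with $Q_{n-i}$ at the interior points of $V_N$, and set $K_i(0,1)=K_i(N,N-1)=1/4$. Put $K_i=K_n$ for $i>n$. These kernels belong to $\mathcal Q_N$ and have $w_i\equiv1$. The supports of $f_0,\dots,f_n$ avoid the endpoints, so $K_{0,n}(\cdot,z)=f_n$. Thus $uK_{0,n}(z)=U_nu(z)$.
\end{proof}

\end{document}
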